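\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\pn}{\mathfrak p(n)}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\Pd}{\widehat P_d^-}
\newcommand{\W}{\mathcal W}
\newcommand{\Br}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\tU}{\widetilde U}
\newcommand{\cp}{\mathord{\cap}}
\newcommand{\cu}{\mathord{\cup}}
\newcommand{\even}{{\bar 0}}
\newcommand{\odd}{{\bar 1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
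\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{Affine Periplectic Brauer Algebras in Finite Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove finite rank versions of the Poincar\'e--Birkhoff--Witt theorem for the affine periplectic Brauer algebra $\Pd$. For an arbitrary $\pn$-module $M$, the regular monomials are linearly independent on $M\otimes V^{\otimes d}$ if and only if the center of $U(\mathfrak{gl}(n))$ acts on $M$ through an algebra of Krull dimension at least $d$. They always span the centralizer of $\pn$ in $U(\pn)\otimes\End(V^{\otimes d})$, and they form a basis of it exactly when $n\geq d$. For all $n$ and $d$ we give a basis of this centralizer, and we show that all relations follow from a single one on $n+1$ strands. For $n\geq2$, there is a module $M$ for which $\Pd$ is the full centralizer on $M\otimes V^{\otimes d}$ if and only if $n>d$.
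\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\g=\pn$ be the periplectic Lie superalgebra, with natural module $V=\C^{n|n}$. Central characters are of no help in the study of $\g$-modules. Much of what is known has instead been obtained from the functors $\mathcal F=\bullet\otimes V^{\otimes d}$ and their endomorphisms, see, e.g., \cite{B+9a}.

The endomorphisms of $V^{\otimes d}$ itself are well understood. The periplectic Brauer algebra $A_d$ of Moon \cite{Mo} maps onto $\End_\g(V^{\otimes d})$ by the first fundamental theorem \cite{Sg,DLZ}. Coulembier \cite{Co} classified the tensor ideals of the corresponding category and showed that this map is injective exactly when $d<\binom{n+2}{2}$.

\subsection{}
Chen and Peng \cite{CP} introduced the affine periplectic Brauer algebra $\Pd$, together with a homomorphism of Arakawa--Suzuki type
\[
\Psi_M:\Pd\longrightarrow\End_\g(M\otimes V^{\otimes d})^{\mathrm{opp}}
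\]
for each $\g$-module $M$. Their main result \cite[Theorem 5.1]{CP} states that the regular monomials form a basis of $\Pd$. Balagovi\'c et al.\ \cite{B+9b} independently proved a basis theorem for all morphism spaces of the affine VW supercategory. Recently Barbier and Schelstraete \cite{BS} reproved it by rewriting methods and extended it to a quantization.

These theorems concern the abstract algebra. The representations used in \cite{CP,B+9b} grow with the degree of the monomials to be separated, so they do not decide whether any one $\pn$ detects all of $\Pd$. To our knowledge, neither the kernel nor the image of the action has been determined for fixed $n$.

\subsection{}
In this paper we keep $n$ fixed. Let $Z$ be the center of the enveloping algebra of the even part $\mathfrak{gl}(n)$ of $\g$, and put
\[
\delta(M)=\text{Krull dimension of }Z/\Ann_ZM,\qquad
\E_{n,d}=\big(U(\g)\otimes\End(V^{\otimes d})\big)^\g .
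\]
Every $\Psi_M$ factors through the centralizer $\E_{n,d}$. We prove the following.
\begin{enumerate}
\item For every $M$, the regular monomials are linearly independent on $M\otimes V^{\otimes d}$ if and only if $\delta(M)\geq d$ (Theorem \ref{thm:A}).
\item They always span $\E_{n,d}$, and they form a basis of it if and only if $n\geq d$. Moreover, $\Pd$ has a basis indexed by skew tableaux which, for every $n$ at once, splits into a basis of the kernel and a basis of $\E_{n,d}$ (Theorem \ref{thm:B}).
\item As a tensor ideal, the kernel in rank $n$ is generated by one explicit element of $\widehat P^-_{n+1}$. These kernels are the only nonzero proper two-sided tensor ideals (Theorem \ref{thm:C}).
\item For $n\geq2$, a module $M$ with bijective $\Psi_M$ exists if and only if $n>d$ (Theorem \ref{thm:D}).
\end{enumerate}
In view of (2) one might expect the bound $n\geq d$ in (4). This is false, because at $n=d$ the parity operator of $M$ gives rise to further intertwiners. We note that for $n<d$ the basis in (2) consists of linear combinations of regular monomials; we do not single out a subset of the monomials that is a basis.

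Several of our methods have precedents. Parts (2) and (3) rest on \cite{DLZ,Co} and follow the passage from tensor invariants to matrix identities of Razmyslov and Procesi \cite{Pr}. For $d=0$, the same symmetrization is used by Luo and Wang \cite{LW}. The module in (4) adapts constructions of torsion-free groups with prescribed endomorphisms \cite{Cr,BB}. The case $n=d$ uses ideas from Gorelik's anticenter \cite{Go} and from Serganova's central elements of $U(\g)$ modulo its radical \cite{Se}.

\subsection{}
Section \ref{sec:prelim} fixes notation and recalls the known results on $\Pd$ that we need. The criterion for linear independence is proved in Section \ref{sec:A}, and the basis theorem in every rank in Section \ref{sec:B}. Tensor ideals are treated in Section \ref{sec:C} and full centralizers in Section \ref{sec:D}.

\subsection{}
The ground field is $\C$, and $n,d\geq1$ unless stated otherwise. All $\g$-modules are $\Z_2$-graded, the parity of $v$ is $\bar v$, and tensor products follow the Koszul sign rule. The spaces $\Hom_\g$ contain both even and odd maps. We write $S^\lambda$ for the Specht module of a partition $\lambda$, and $\lambda^t$, $\ell(\lambda)$ for the transpose and the length of $\lambda$.

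\section{The Lie superalgebra $\pn$ and the algebra $\Pd$}\label{sec:prelim}

\subsection{Notation for $\pn$}
Let $e_i$ and $e_{\bar i}$ ($1\leq i\leq n$) be the standard bases of $V_\even$ and $V_\odd$. The superalgebra $\g$ consists of the matrices
$\left(\begin{smallmatrix}A&X\\Y&-A^t\end{smallmatrix}\right)$ with $X$ symmetric and $Y$ skew-symmetric. The blocks $Y,A,X$ give a decomposition $\g=\g_-\oplus\g_0\oplus\g_+$. We use the basis vectors $E_{ij}\in\g_0$ with $A=e_{ij}$, the vectors $X_{ii},X_{ij}\in\g_+$ with $X=e_{ii}$ and $X=e_{ij}+e_{ji}$ ($i<j$), and the vectors $Y_{ij}\in\g_-$ with $Y=e_{ij}-e_{ji}$ ($i<j$).

By a \emph{weight} we always mean an eigenvalue of $h=\sum_iE_{ii}$. Thus $V_\even$, $V_\odd$ and $\g_\pm$ have weights $1$, $-1$ and $\pm2$.

Let $U=U(\g)$ and $U_0=U(\g_0)$, so that $Z$ is the center of $U_0$. Elements of $U$ of positive weight lie in $U\g_+$, and those of negative weight lie in $U\g_-$. An element $u$ of weight zero is congruent modulo $U\g_\pm$ to a unique element $\pr_\pm(u)$ of $U_0$.

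The PBW filtration is denoted by a superscript ${\leq}k$. By means of the trace form we regard symbols of elements of $U_0$ as polynomial functions of an $n\times n$ matrix $A$. Evaluation at $A=\diag(t_1,\dots,t_n)$ identifies $\gr Z$ with $\C[t_1,\dots,t_n]^{\Sg_n}$.

The Casimir-like element of \cite{CP,B+9a} is $C=\sum_ix_i\otimes x_i^*\in\g\otimes\End(V)$. Here $\{x_i\}$ is the above basis of $\g$, and $\{x_i^*\}$ is the dual basis, for the supertrace form, of the $\g$-stable complement of $\g$ given in \cite[Section 2.2]{CP}. The formulas there show that
\begin{equation}\label{eq:dual}
2E_{ij}^*|_{V_\even}=e_{ji},\qquad Y_{ij}^*V_\even=0 .
\end{equation}

\subsection{Diagrams}
It is convenient to work in the affine VW supercategory $\W$ of \cite{B+9b}. This strict monoidal supercategory has objects $0,1,2,\dots$, and we write $\W(p,q)$ for the morphisms $p\to q$. It is generated by an even crossing $s$, an even dot $y$, an odd cap $\cp$ and an odd cup $\cu$. Subscripts on $s$ and $y$ indicate positions. The relations are those of the symmetric groups for the $s_i$, and
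\begin{gather*}
(\cp\otimes1)(1\otimes\cu)=-1,\qquad(1\otimes\cp)(\cu\otimes1)=1,\qquad s_2(\cu\otimes1)=s_1(1\otimes\cu),\\
s\cu=-\cu,\qquad y_2=sy_1s+s+\cu\cp,\qquad \cp y_2=\cp y_1+\cp .
\end{gather*}
They imply $\cp s=\cp$, $\cp\cu=0$ and $y_2\cu=y_1\cu-\cu$, and also
\begin{equation}\label{eq:cons}
sy_1\cu=-y_1\cu,\qquad(1\otimes\cp)s_1(1\otimes\cu)=1 .
\end{equation}
Let $\Br\subset\W$ be the subcategory without dots, and let $F_k$ be the span of the diagrams with at most $k$ dots. Dots slide freely along strings in $\gr\W$.

By \cite[Theorem 2]{B+9b}, one obtains a basis of $F_k\W(p,q)$ by choosing a diagram for each perfect matching of the $p+q$ end points and distributing at most $k$ dots over its strings. Together with \cite[Theorem 5.1]{CP}, this identifies $\Pd$ with $\W(d,d)^{\mathrm{opp}}$, the generator $\varepsilon_i$ being $\cu\cp$ in position $i$. Up to signs and terms with fewer dots, the regular monomials are these basis elements. We shall use the basis theorem in the form
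\begin{equation}\label{eq:gr}
\gr\W(2d,0)=\bigoplus_\gamma\C[y_1,\dots,y_{2d}]\big/\big(y_i-y_j:\{i,j\}\in\gamma\big),
\end{equation}
where $\gamma$ runs over the perfect matchings of $\{1,\dots,2d\}$. This is a decomposition of right $\C[y_1,\dots,y_{2d}]$-modules, and $\Sg_{2d}$ permutes the summands transitively.

Adding strands on the right and closing them with cups or caps gives filtered isomorphisms $\W(p,q)\cong\W(p+q,0)$, which we call \emph{bending}. In particular $f\in\W(d,d)$ corresponds to $\cp^{(d)}(f\otimes1_d)$, where $\cp^{(d)}$ consists of $d$ nested caps.

\subsection{The action}
Let $s$ act by the super-permutation, $\cp$ by the odd form on $V$, and $\cu$ by $1\mapsto\sum_i(e_i\otimes e_{\bar i}-e_{\bar i}\otimes e_i)$. This defines a functor $\psi_n$ from $\Br$ to tensor powers of $V$. The first fundamental theorem \cite[Section 4]{DLZ} says that
\begin{equation}\label{eq:FFT}
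\psi_n:\Br(p,q)\longrightarrow\Hom_\g(V^{\otimes p},V^{\otimes q})\quad\text{is surjective for all }n,p,q.
\end{equation}
Letting $y$ act on $M\otimes V$ by $2C$, one obtains functors $\Psi_M$ on $\W$ with $p\mapsto M\otimes V^{\otimes p}$, which satisfy
\begin{equation}\label{eq:mon}
\Psi_M(f\otimes1)=\Psi_M(f)\otimes1,\qquad\Psi_M(1\otimes f)=\Psi_{M\otimes V}(f);
\end{equation}
see \cite{B+9b} and \cite[Theorem 3.6]{CP}. In particular, bending preserves $\ker\Psi_M$.

For $f\in F_k\W(p,q)$, the operator $\Psi_M(f)$ is given by an element
\[
\Psi_n(f)\in\big(U^{\leq k}\otimes\Hom(V^{\otimes p},V^{\otimes q})\big)^\g
\]
that does not depend on $M$. Put $K_n=\ker\Psi_n$. Then $K_n=\ker\Psi_U=\bigcap_M\ker\Psi_M$, so $K_n$ is a two-sided tensor ideal by \eqref{eq:mon}. We also define $\psi_0$ and $K_0$, by taking $V=0$.

\section{Linear independence on tensor product representations}\label{sec:A}

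For a $\g_0$-module $N$, let $\delta(N)$ be the Krull dimension of $Z/\Ann_ZN$, with $\delta(0)=-\infty$.

\begin{thm}\label{thm:A}
For any $\g$-module $M$ the following are equivalent.
\begin{enumerate}
\item The regular monomials of $\Pd$ are linearly independent on $M\otimes V^{\otimes d}$.
\item The operators $y_1,\dots,y_d$ on $M\otimes V^{\otimes d}$ are algebraically independent.
\item $\delta(M)\geq d$.
\end{enumerate}
If $M\neq0$, then $\Psi_M(\Pd)$ has Gelfand--Kirillov dimension $\min\{d,\delta(M)\}$.
\end{thm}

We prove the theorem by comparing rates of growth. Recall that for $N\neq0$ the image of $Z^{\leq k}$ in $\End(N)$ has dimension of order $k^{\delta(N)}$, and that the zero set of $\gr\Ann_ZN$ in $\C^n$ has dimension $\delta(N)$. In the next two lemmas, $E$ is a finite-dimensional rational $GL_n$-module.

\begin{lemma}\label{lem:growth}
Let $R$ be $U$ or $U_0$, and let $N$ be a nonzero $R$-module. The image of $(R^{\leq k}\otimes\End E)^{\g_0}$ in $\End(N\otimes E)$ has dimension $O(k^{\delta(N)})$.
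\end{lemma}

\begin{proof}
The $S(\g_0)$-module $\gr R\otimes\End E$ is finitely generated. By Hilbert's finiteness theorem, its invariants are finitely generated over $S(\g_0)^{\g_0}=\gr Z$. Lift homogeneous generators to invariants $u_1,\dots,u_m$. Induction on $k$ gives $(R^{\leq k}\otimes\End E)^{\g_0}\subseteq\sum_i(Z^{\leq k}\otimes1)u_i$, and the bound follows.
\end{proof}

\begin{lemma}\label{lem:delta}
Let $N'\subseteq N$ be $\g_0$-modules and let $M$ be a $\g$-module. Then
\[
\delta(N)=\max\{\delta(N'),\delta(N/N')\},\qquad\delta(N\otimes E)\leq\delta(N),\qquad\delta(M)=\delta(M^{\g_+}).
\]
\end{lemma}

\begin{proof}
The ideal $\Ann_ZN$ lies between the product and the intersection of $\Ann_ZN'$ and $\Ann_Z(N/N')$. This gives the first formula. On $N\otimes E$ the space $Z^{\leq k}$ acts through $(U_0^{\leq k}\otimes\End E)^{\g_0}$, so Lemma \ref{lem:growth} gives the second.

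For the third, let $M_j$ be the set of vectors killed by $\Lambda^j\g_+\subset U$. The $M_j$ form a finite filtration of $M$ by $\g_0$-modules, and $M_{j+1}/M_j$ embeds in $\Hom(\Lambda^j\g_+,M^{\g_+})$. Now apply the first two formulas.
\end{proof}

\begin{lemma}\label{lem:indep}
If $y_1,\dots,y_d$ are algebraically dependent on $M\otimes V^{\otimes d}$, then $\delta(M)<d$.
\end{lemma}

\begin{proof}
Let $N=M^{\g_+}$. Each space $N\otimes V_\even^{\otimes j}$ is killed by $\g_+$. By \eqref{eq:dual}, the operator $y_j$ therefore preserves $N\otimes V_\even^{\otimes d}$ and acts there through
\[
\tilde y_j=\sum_{p,q}E_{pq}\otimes e_{qp}^{(j)}+\sum_{i<j}1\otimes(i,j)\ \in\ \big(U_0\otimes\End V_\even^{\otimes d}\big)^{\g_0}.
\]
The symbol of $\tilde y_j$ at $A$ is the matrix $A$ acting on the $j$th factor. Hence, for a polynomial $g$ of degree $m$ with leading form $g_m$, the trace of $g(\tilde y_1,\dots,\tilde y_d)$ over $V_\even^{\otimes d}$ is an element of $Z^{\leq m}$ whose symbol in degree $m$ is
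\[
\sum_{1\leq i_1,\dots,i_d\leq n}g_m(t_{i_1},\dots,t_{i_d}).
\]

Suppose that a nonzero polynomial $f$, with leading form $f_0$, vanishes on the operators $y_j$. Take $g=qf$ with $q$ homogeneous. The corresponding trace lies in $\Ann_ZN$. So at every point $t$ of the zero set $\mathcal Y\subseteq\C^n$ of $\gr\Ann_ZN$ we have
\[
\sum_{i_1,\dots,i_d}(qf_0)(t_{i_1},\dots,t_{i_d})=0 .
\]
By linearity this holds for all polynomials $q$. Fix $t\in\mathcal Y$, and choose $q$ equal to $1$ at one point of the finite set $\{t_1,\dots,t_n\}^d$ and to $0$ at the others. It follows that $f_0(t_{i_1},\dots,t_{i_d})=0$ for all indices. Thus any $d$ coordinates are algebraically dependent on each irreducible component of $\mathcal Y$, and $\delta(M)=\delta(N)=\dim\mathcal Y<d$.
\end{proof}

\begin{lemma}\label{lem:kernel}
If $\Psi_M$ is not injective on $\Pd$, then $\dim\Psi_M(F_k\Pd)=O(k^{d-1})$.
\end{lemma}

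\begin{proof}
By bending, the kernel $J$ of $\Psi_M$ on $\W(2d,0)$ is nonzero. It is a right $\W(2d,2d)$-submodule, so $\gr J$ is stable under the $y_i$ and under $\Sg_{2d}$.

Take an element of $\gr J$ with a nonzero component in the summand $\gamma$ of \eqref{eq:gr}. Multiplication by $\prod(y_i-y_j)$, taken over the pairs $i<j$ not in $\gamma$, kills all other summands and is injective on this one. Hence $\gr J$ contains a nonzero element of the summand $\gamma$, and by transitivity of every summand. Each summand is a polynomial ring in $d$ variables. So $\gr\W(2d,0)/\gr J$ has Krull dimension at most $d-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We may assume $M\neq0$. The polynomials of degree at most $k$ in $y_1,\dots,y_d$ form a subspace of $F_k\Pd$ of dimension $\binom{k+d}{d}$. On the other hand, $\dim\Psi_M(F_k\Pd)=O(k^{\delta(M)})$ by Lemma \ref{lem:growth}. Thus (1) implies (3). Lemma \ref{lem:indep} shows that (3) implies (2), and Lemma \ref{lem:kernel} shows that (2) implies (1).

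For the last statement put $j=\min\{d,\delta(M)\}$. The estimate above and the basis theorem give $\dim\Psi_M(F_k\Pd)=O(k^j)$, while $y_1,\dots,y_j$ are algebraically independent by Lemma \ref{lem:indep}.
\end{proof}

The following corollary is a sharp finite rank form of \cite[Theorem 5.5]{CP}.

\begin{cor}\label{cor:faithful}
The map $\Psi_n$ is injective on $\Pd$ if and only if $n\geq d$. The same holds for the action of $\Pd$ on $\bigoplus_{m\geq0}V^{\otimes m}\otimes V^{\otimes d}$.
\end{cor}

\begin{proof}
Both $U$ and $\bigoplus_mV^{\otimes m}$ are faithful $Z$-modules, the latter because it contains every irreducible polynomial $GL_n$-module. So both have $\delta=n$.
\end{proof}

\section{A PBW basis theorem in every rank}\label{sec:B}

\subsection{The elements $B_T$}
For a strict partition $\alpha=(\alpha_1>\dots>\alpha_\ell>0)$, let $\lambda(\alpha)$ be the partition of $2|\alpha|$ with Frobenius coordinates $(\alpha_1,\dots,\alpha_\ell\,|\,\alpha_1-1,\dots,\alpha_\ell-1)$.

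Caps are symmetric and odd. Hence the right $\Sg_{2m}$-module $\Br(2m,0)$ is induced from the character of $\Sg_2\wr\Sg_m$ that is trivial on each $\Sg_2$ and is the sign on $\Sg_m$. Let $\mathsf e_k\in\C[\Sg_2\wr\Sg_k]$ be the idempotent of the character that is the sign on each $\Sg_2$ and also on $\Sg_k$. The classical decompositions of $\Lambda^m(S^2)$ and $\Lambda^k(\Lambda^2)$ \cite[I.5, Example 9]{Ma} give
\begin{equation}\label{eq:pleth}
\Br(2m,0)\cong\bigoplus_{|\alpha|=m}S^{\lambda(\alpha)},\qquad
\C\Sg_{2k}\,\mathsf e_k\cong\bigoplus_{|\beta|=k}S^{\lambda(\beta)^t},
\end{equation}
where the sums run over strict partitions.

Let $\mathcal T_d$ be the set of triples $(\alpha,\beta,T)$ in which $\alpha,\beta$ are strict partitions, $|\alpha|-|\beta|=d$, and $T$ is a standard tableau of skew shape $\lambda(\alpha)/\lambda(\beta)^t$. We abbreviate the triple to $T$ and put
\[
\deg T=|\beta|,\qquad\rk T=\ell(\alpha).
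\]
The inclusion $\lambda(\beta)^t\subseteq\lambda(\alpha)$ means that $\ell(\beta)\leq\ell(\alpha)$ and $\beta_i<\alpha_i$ for all $i\leq\ell(\alpha)$, where $\beta$ is padded with zeros. Therefore
\begin{equation}\label{eq:rank}
d=\sum_{i\leq\ell(\alpha)}(\alpha_i-\beta_i)\geq\rk T .
\end{equation}

Let $\mathsf e_k$ act on the first $2k$ of $2k+2d$ strands. By \eqref{eq:pleth} and the branching rule, $\Br(2k+2d,0)\mathsf e_k$ has a basis $\{v_T\}$ indexed by the $T\in\mathcal T_d$ of degree $k$. Namely, if $T$ is the chain $\lambda(\beta)^t=\nu_0\subset\dots\subset\nu_{2d}=\lambda(\alpha)$, then $v_T$ is the vector, unique up to a scalar, that lies in the $S^{\nu_j}$-isotypic component for $\Sg_{2k+j}$ for every $j$.

Put $c_0=1_0$ and $c_k=(y_1\cu\otimes1_{2k-2})c_{k-1}$, so that $c_k$ consists of $k$ dotted cups. We define
\[
B_T=v_T\circ(c_k\otimes1_{2d})\in F_k\W(2d,0),\qquad k=\deg T,
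\]
and regard $B_T$ as an element of $\Pd$ by bending.

\begin{thm}\label{thm:B}
The $B_T$ with $T\in\mathcal T_d$ and $\deg T\leq k$ form a basis of $F_k\Pd$. For every $n$ the following hold.
\begin{enumerate}
\item The homomorphism $\Psi_n:\Pd\to\E_{n,d}^{\mathrm{opp}}$ is surjective.
\item The $B_T$ with $\rk T>n$ form a basis of its kernel.
\item The $\Psi_n(B_T)$ with $\rk T\leq n$ form a basis of $\E_{n,d}$.
\end{enumerate}
In particular, the regular monomials give a basis of $\E_{n,d}$ if and only if $n\geq d$.
\end{thm}

\subsection{Proof of the basis theorem}
Our first lemma is a form of the second fundamental theorem for $\Br$, cf.\ \cite{Sg,Co}. We include a proof.

\begin{lemma}\label{lem:SFT}
The kernel of $\psi_n$ on $\Br(2m,0)$ is the sum of the $S^{\lambda(\alpha)}$ with $\ell(\alpha)>n$.
\end{lemma}

\begin{proof}
If $\ell(\alpha)>n$, then $\lambda(\alpha)_{n+1}>n$. By the hook theorem \cite{BR}, the module $S^{\lambda(\alpha)}$ does not occur in $(V^*)^{\otimes2m}$, so it lies in the kernel.

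Now let $\ell(\alpha)\leq n$. Take an even space $H$ with basis $w_1,\dots,w_{2m}$ and apply $\bullet\otimes_{\Sg_{2m}}H^{\otimes2m}$ to $\psi_n$. Up to a nonzero scalar, the result is the degree $m$ part of the algebra map
\[
\Lambda(S^2H)\to S(V^*\otimes H),\qquad w_iw_j\mapsto\omega_{ij}=\sum_{l=1}^n(p_{il}\theta_{jl}+\theta_{il}p_{jl}),
\]
where $p_{il}$ and $\theta_{il}$ are the even and odd coordinates. The wedge product of the $w_iw_j$ with $i\leq\ell(\alpha)$ and $i\leq j<i+\alpha_i$ is a highest vector of the $GL(H)$-component labelled by $\lambda(\alpha)$.

Specialize $p_{il}$ to $1$ for $i=l$ and to $0$ otherwise. Then $\omega_{ij}$ becomes $\theta_{ji}+\theta_{ij}$ if $i\leq j\leq n$, and $\theta_{ji}$ if $i\leq n<j$. These odd linear forms are independent, so the highest vector has nonzero image. Since \eqref{eq:pleth} is multiplicity free, the lemma follows.
\end{proof}

Let $U^k\subset U$ be the image of the supersymmetric tensors in $\g^{\otimes k}$. By the PBW theorem these tensors map isomorphically onto $U^k$, and $U^{\leq k}=\bigoplus_{j\leq k}U^j$ as adjoint modules.

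\begin{lemma}\label{lem:contract}
The element $\Psi_n(\mathsf e_kc_k)$ is a nondegenerate $\g$-invariant tensor in $U^k\otimes\mathsf e_kV^{\otimes2k}$.
\end{lemma}

\begin{proof}
The odd invariant tensor $\mathsf c=\Psi_n(c_1)$ equals $2\sum_ix_i\otimes(x_i^*\otimes1)\cu(1)$. Its second components are linearly independent, because $\cu(1)$ is nondegenerate. By \eqref{eq:cons} they lie in the $(-1)$-eigenspace $L$ of $s$ on $V\otimes V$. As $\dim L=2n^2=\dim\g$, the tensor $\mathsf c$ is nondegenerate in $\g\otimes L$.

Thus $\mathsf c^{\otimes k}$ is nondegenerate in $\g^{\otimes k}\otimes L^{\otimes k}$, and $\Psi_n(c_k)$ is obtained from it by multiplying the factors from $\g$ in $U$. Since $\mathsf c$ is odd, the diagonal action of $\Sg_k$ on $\mathsf c^{\otimes k}$ is by the sign. So applying $\mathsf e_k$ to $L^{\otimes k}$ has the same effect on $\mathsf c^{\otimes k}$ as applying the supersymmetrizer to $\g^{\otimes k}$. The result is a nondegenerate tensor between the images of these two idempotents.
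\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $Q=\Hom(V^{\otimes2d},\C)$. By Lemma \ref{lem:contract}, contraction with $\Psi_n(\mathsf e_kc_k)$ is a bijection
\[
\Hom_\g(\mathsf e_kV^{\otimes2k}\otimes V^{\otimes2d},\C)\longrightarrow(U^k\otimes Q)^\g .
\]
It sends $\psi_n(v_T)$ to $\Psi_n(B_T)$. By \eqref{eq:FFT} and Lemma \ref{lem:SFT}, the $\psi_n(v_T)$ with $\deg T=k$ and $\rk T\leq n$ form a basis of the left side, and those with $\rk T>n$ vanish.

Summing over $k$, we find that the $\Psi_n(B_T)$ with $\rk T\leq n$ form a basis of $(U\otimes Q)^\g$, and that $\Psi_n(B_T)=0$ for $\rk T>n$. Bending identifies $(U\otimes Q)^\g$ with $\E_{n,d}$. This proves (1) and (3).

Apply this with $n=d$. By \eqref{eq:rank}, the $\Psi_d(B_T)$ with $\deg T\leq k$ form a basis of $(U^{\leq k}\otimes Q)^\g$. This space contains $\Psi_d(F_k\W(2d,0))$, and $\Psi_d$ is injective on $\W(2d,0)$ by Corollary \ref{cor:faithful}. Hence these $B_T$ form a basis of $F_k\W(2d,0)$. Since the $B_T$ do not depend on $n$, statement (2) follows for every $n$. The last assertion follows from (1) and Corollary \ref{cor:faithful}.
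\end{proof}

The proof shows that $\gr\E_{n,d}$ has Hilbert series $\sum q^{\deg T}$, summed over the $T\in\mathcal T_d$ with $\rk T\leq n$. It also locates the first relation; the case $k=0$ below is the bound of \cite{Co}.

\begin{cor}
The regular monomials of degree at most $k$ are linearly independent in $\E_{n,d}$ if and only if $d\leq n$ or $d+k<\binom{n+2}{2}$.
\end{cor}

\begin{proof}
If $\rk T>n$, then $d>n$ by \eqref{eq:rank}, and $d+\deg T=|\alpha|\geq\binom{n+2}2$.

Conversely, let $d>n$. If $d\geq\binom{n+2}2$, take $\beta=\varnothing$ and any strict partition $\alpha$ of $d$ with $n+1$ parts. Otherwise take $\alpha=(n+1,n,\dots,1)$ and a strict partition $\beta$ of $\binom{n+2}2-d$ with parts at most $n$. Such a $\beta$ exists because $\binom{n+2}2-d\leq\binom{n+1}2$. In both cases we obtain a tableau of rank $n+1$ and degree $\max\{0,\binom{n+2}2-d\}$.
\end{proof}

\section{Tensor ideals and the relation in rank $n$}\label{sec:C}

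Let $\mathsf p_d^+$ and $\mathsf p_d^-$ be the idempotents of the trivial and the sign character of $\Sg_d$. Put
\[
R_d=\mathsf p_d^+\circ y_1^{d-1}y_2^{d-2}\cdots y_{d-1}\circ\mathsf p_d^-\in\W(d,d).
\]

\begin{thm}\label{thm:C}
The nonzero proper two-sided tensor ideals of $\W$ are exactly $K_0\supsetneq K_1\supsetneq K_2\supsetneq\cdots$. The tensor ideal $K_n$ is generated by $R_{n+1}$.
\end{thm}

Together with Theorem \ref{thm:B}, this says that imposing the single relation $R_{n+1}=0$ on the monoidal category $\W$ turns $\W(d,d)$ into $\E_{n,d}$ for every $d$.

\begin{lemma}\label{lem:R}
The element $R_d$ is nonzero and is a linear combination of the $B_T$ with $\rk T=d$.
\end{lemma}

\begin{proof}
The image of $R_d$ in $\gr\W(d,d)$ is $\frac1{d!}\prod_{i<j}(y_i-y_j)\,\mathsf p_d^-$, which is nonzero.

Exchanging two caps costs a sign, so $\cp^{(d)}s_{2d-i}=-\cp^{(d)}s_i$ for $i<d$. Hence the bent element $\cp^{(d)}(R_d\otimes1_d)$ transforms by $\sgn\boxtimes\sgn$ under $\Sg_d\times\Sg_d$.

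The $B_T$ of a fixed shape $\lambda(\alpha)/\lambda(\beta)^t$ span an $\Sg_{2d}$-submodule of $\W(2d,0)$ isomorphic to the skew Specht module. By Pieri's rule, it contains $\sgn\boxtimes\sgn$ only if every row of the shape has at most two boxes. For $i\leq\ell(\alpha)$, row $i$ has at least $\alpha_i-\beta_i+1$ boxes. So $\alpha_i-\beta_i=1$ for all these $i$, and $\ell(\alpha)=d$ by \eqref{eq:rank}.
\end{proof}

\begin{lemma}\label{lem:derive}
Let $I$ be a two-sided tensor ideal and let $n\geq1$. Suppose that $f\in I\cap F_k\W(p,q)$ and $\Psi_n(f)\neq0$. Then for some $j\leq k$ there are $f'\in I(p+j,q+j)$ and $D\in\Br(p+j,q+j)$ with $\Psi_n(f')=\Psi_n(D)\neq0$.
\end{lemma}

\begin{proof}
Let $\tau_p\in\Sg_{p+1}$ move the last strand to the first place, and put
\[
\partial f=1\otimes f-\tau_q(f\otimes1)\tau_p^{-1}\in I .
\]
Write $\Psi_n(f)=\sum_iu_i\otimes\phi_i$ with linearly independent $\phi_i$, and let $j$ be the largest degree of the $u_i$. By \eqref{eq:mon},
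\[
\Psi_n(\partial f)=\sum_i(\Delta u_i-u_i\otimes1)\otimes\phi_i,
\]
where $\Delta$ is the coproduct and its second leg acts on the first copy of $V$.

Suppose $j\geq1$. The first legs in this sum have degree at most $j-1$. The part of degree $j-1$ is obtained by applying the differential $S^j\g\to S^{j-1}\g\otimes\g$ to the symbols of the $u_i$. This differential is injective by Euler's identity, and $\g$ acts faithfully on $V$. So $\Psi_n(\partial f)$ has degree exactly $j-1$.

Consequently $f'=\partial^jf$ has a nonzero image of degree zero. This image equals $\Psi_n(D)$ for some $D$ in $\Br$ by \eqref{eq:FFT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We use Coulembier's theorem \cite[Sections 7 and 8]{Co}: every nonzero proper tensor ideal of $\Br$ equals $\ker\psi_n$ for some $n\geq0$.

Let $I$ be a nonzero proper two-sided tensor ideal of $\W$. By bending, it contains a nonzero $f\in F_k\W(2d,0)$ for some $k$ and $d$. Apply Lemma \ref{lem:derive} in rank $d+k$. Corollary \ref{cor:faithful} gives $f'=D$, so $I\cap\Br\neq0$. Hence $I\cap\Br=\ker\psi_n$ for some $n\geq0$.

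If $\rk T>n$, then $v_T\in I$ and therefore $B_T\in I$. So $K_n\subseteq I$ by Theorem \ref{thm:B} and bending. For $n=0$ we get equality, since $\W/K_0$ is spanned by $1_0$. Let $n\geq1$ and suppose that $I\neq K_n$. Lemma \ref{lem:derive} gives $f'\in I$ and $D\notin\ker\psi_n$ with $f'-D\in K_n\subseteq I$. Then $D\in I\cap\Br=\ker\psi_n$, a contradiction. Thus $I=K_n$.

The $K_n$ form a descending chain by Theorem \ref{thm:B}, and $R_{n+1}$ lies in $K_n$ but not in $K_{n+1}$ by Lemma \ref{lem:R}. So the chain is strict, and $R_{n+1}$ generates $K_n$.
\end{proof}

\section{The algebra $\Pd$ as a full centralizer}\label{sec:D}

\begin{thm}\label{thm:D}
Let $n\geq2$. There is a $\pn$-module $M$ for which
\[
\Psi_M:\Pd\longrightarrow\End_\g(M\otimes V^{\otimes d})^{\mathrm{opp}}
\]
is an isomorphism if and only if $n>d$. One module $M$ serves for all $d<n$.
\end{thm}

For $n<d$ no $\Psi_M$ is injective, by Theorem \ref{thm:A}. The other two cases are Propositions \ref{prop:exist} and \ref{prop:none}. We write $\sigma$ for the parity operator of a module.

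\subsection{The case $n>d$}
Let $\tU=U\oplus U\sigma$, with $\sigma^2=1$ and $\sigma u=(-1)^{\bar u}u\sigma$. Then $\tU$-modules are the same as $\g$-modules with even maps.

Let $L$ be a $\tU$-module without $\C[h]$-torsion. The space $L^\sharp=\C(h)\otimes_{\C[h]}L$ is again a $\tU$-module: an element $u$ of weight $m$ acts by $u(f(h)\otimes v)=f(h-m)\otimes uv$. For $c\in\C$, let $\mathcal O_c\subset\C(h)$ be the ring of functions whose poles all lie in $c+\Z$. Then $\mathcal O_cL$ is a submodule of $L^\sharp$.

Take $L=\tU\oplus\tU$. Let $L_1,\dots,L_m$ be the following direct summands of $L$: the summand $0\oplus\tU$, and the graphs $\tU(1,u)$, where $u$ is $0$, $1$, $\sigma$ or one of the basis vectors $x_i$ of $\g$. Choose $c^1,\dots,c^m\in\C$ distinct modulo $\Z$, and define
\begin{equation}\label{eq:M}
M=\sum_j\mathcal O_{c^j}L_j\subset L^\sharp .
\end{equation}
Since $M\supseteq L$, we have $\delta(M)=n$.

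\begin{lemma}\label{lem:rigid}
Let $E$ be a finite-dimensional $\g$-module on which $h$ is diagonalizable with integer weights. Every even homomorphism $\phi:M\to E\otimes M$ has the form $v\mapsto\xi v$, where $\xi\in E\otimes\tU$ satisfies
\begin{equation}\label{eq:xi}
u\cdot\xi=\xi u\qquad(u\in\tU).
\end{equation}
Here $u\cdot\xi$ is the tensor product action, and $\xi u$ is right multiplication in $\tU$.
\end{lemma}

\begin{proof}
Every element of $L_j$ is divisible in $M$ by all powers of $h-c^j$. On the other hand, $L/L_j\cong\tU$ is free over $\C[h]$, and the image $\overline M$ of $M$ in $(L/L_j)^\sharp$ has no poles in $c^j+\Z$. So no nonzero element of $E\otimes\overline M$ is divisible by all powers of $h-c^j$. It follows that $\phi(L_j)\subseteq E\otimes L_j^\sharp$.

The two coordinate summands give $\phi(1,0)=(\xi,0)$ and $\phi(0,1)=(0,\xi')$ with $\xi,\xi'\in E\otimes\tU^\sharp$. The graph of $u$ gives $u\cdot\xi'=\xi u$. Hence $\xi'=\xi$, and \eqref{eq:xi} holds for generators of $\tU$ and so for all $u$.

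Let $q\in\tU^\sharp$ be a coefficient of $\xi$ in a basis of $E$. Both $(q,0)$ and $(0,q)$ belong to $M$. So all poles of $q$ lie in the classes $c^j+\Z$. Let $q_j\in\tU^\sharp/\tU$ be the polar part of $q$ along $c^j+\Z$. Then $(q_j,0)$ and $(0,q_j)$ both lie in $L_j^\sharp/L_j$. As $L_j$ is a graph or equals $0\oplus\tU$, this forces $q_j=0$. Thus $\xi\in E\otimes\tU$.

By \eqref{eq:xi}, the map $v\mapsto\xi v$ is a homomorphism $M\to E\otimes M$, and it agrees with $\phi$ on $L$. They agree on $M$, because $M/L$ is a torsion $\C[h]$-module and $E\otimes M$ is torsion free.
\end{proof}

\begin{prop}\label{prop:exist}
For the module \eqref{eq:M}, the map $\Psi_M$ is an isomorphism for all $d<n$.
\end{prop}

\begin{proof}
It is injective by Theorem \ref{thm:A}. Let $E$ be $\End(V^{\otimes d})$ or its parity shift. The even and odd $\g$-endomorphisms of $M\otimes V^{\otimes d}$ correspond to the even homomorphisms $M\to E\otimes M$ for these two choices.

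Write the element of Lemma \ref{lem:rigid} as $\xi=\xi^++\xi^-\sigma$ with $\xi^\pm\in E\otimes U$. Equation \eqref{eq:xi} says that $\xi^\pm$ are even and that
\[
x\cdot\xi^\pm=(\pm1)^{\bar x}\xi^\pm x\qquad(x\in\g).
\]
For $\xi^+$ this means $\xi^+\in(E\otimes U)^\g$.

Suppose that $\xi^-=\sum_if_i\otimes u_i$ is nonzero, where $\bar f_i=\bar u_i$. For odd $x$ we have
\[
\sum_if_i\otimes\big(u_ix+(-1)^{\bar u_i}xu_i\big)=-\sum_ixf_i\otimes u_i .
\]
Comparing terms of highest degree shows that the symbol of $\xi^-$ in $E\otimes S(\g)$ is killed by multiplication by every odd $x$. So this symbol lies in $E\otimes S(\g_0)\otimes\Lambda^{\mathrm{top}}(\g_-\oplus\g_+)$. The last factor has weight $2n$, while $\xi^-$ has weight zero. Hence $-2n$ is a weight of $E$, which is impossible for $d<n$.

Therefore $\xi=\xi^+$, and every endomorphism comes from $\E_{n,d}$. Theorem \ref{thm:B}(1) completes the proof.
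\end{proof}

\subsection{The case $n=d$}
Call a $\g_0$-module \emph{small} if a nonzero element of $Z$ kills it. By Lemma \ref{lem:delta}, small modules are closed under subquotients, extensions, and tensor products with finite-dimensional rational modules. We also use the standard fact that every nonzero two-sided ideal of $U_0$ contains a nonzero element of $Z$. (See \cite[4.2.2]{Di}, applied to $\mathfrak{sl}(n)$ over $\C(h)$.)

Let $r=\dim\g_-=\binom n2$, so that $\dim\g_+=r+n$. Put
\[
B=U(\g_0\oplus\g_+)=\bigoplus_jB_j,\qquad B_j=\Lambda^j(\g_+)U_0=U_0\Lambda^j(\g_+).
\]
Let $\bX$ and $\bY$ be the products of all basis vectors of $\g_+$ and of $\g_-$. The algebra $\g_0$ acts on them by the characters $(n+1)\tr$ and $-(n-1)\tr$.

\begin{lemma}\label{lem:inv}
Let $v$ be a homogeneous vector in a $\g$-module. If $\g_-v=0$ and $\g_0$ acts on $v$ by $-(n+1)\tr$, then $\bX v$ is $\g$-invariant. If $\g_+v=0$ and $\g_0$ acts on $v$ by $(n-1)\tr$, then $\bY v$ is $\g$-invariant.
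\end{lemma}

\begin{proof}
For the first statement we may work in the induced module $\Lambda(\g_+)\otimes v$. Both $\g_0$ and $\g_+$ kill $\bX v$. The map $Y\mapsto Y\bX v$ is a $\g_0$-homomorphism from $\g_-$ to $\Lambda^{r+n-1}(\g_+)\otimes v\cong\g_+^*$. These are simple modules of different dimensions, so the map is zero. The second statement is proved in the same way.
\end{proof}

For a set $S$ of basis vectors of $\g_+$, let $X_S$ be their product, and put $S_0=\{X_{ij}:i<j\}$. Let $|S|=r$. Then $\pr_-(\bY X_S)$ and $\pr_+(X_S\bY)$ have degree at most $r$. Their terms of degree $r$ arise by bracketing each $Y_{ij}$ with one element of $S$, so both have symbol $\pm\det\big([X,Y_{ij}]\big)_{X\in S,\,i<j}$.

We have $[X_{ij},Y_{ij}]=E_{jj}-E_{ii}$, and all other brackets of odd basis vectors have zero diagonal. So the value of this symbol at $\diag(t_1,\dots,t_n)$ is
\begin{equation}\label{eq:symb}
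\pm\prod_{i<j}(t_i-t_j)\quad\text{if }S=S_0,\qquad\qquad0\quad\text{if }S\neq S_0 .
\end{equation}

\begin{lemma}\label{lem:a}
Let $n\geq2$. There is an element $a\in B_r$, on which $\ad\g_0$ acts by $(n-1)\tr$, such that $z_0=\pr_+(a\bY)$ is a nonconstant element of $Z$.
\end{lemma}

\begin{proof}
For a matrix $A$, the rule $Q\mapsto AQ-QA^t$ sends skew-symmetric matrices to symmetric ones. It gives a map $\Lambda^2\C^n\to\g_+$ that depends equivariantly on $A$. Its $r$th exterior power is a semi-invariant of character $(n-1)\tr$ in $S^r(\g_0)\otimes\Lambda^r\g_+$. Let $a\in B_r$ be obtained from it by symmetrization in $U_0$.

The symbol of $a$ at $\diag(t_1,\dots,t_n)$ is $\pm\prod_{i<j}(t_i-t_j)X_{S_0}$. The element $a\bY$ commutes with $\g_0$, so $z_0\in Z$. By \eqref{eq:symb}, the symbol of $z_0$ is $\pm\prod_{i<j}(t_i-t_j)^2$.
\end{proof}

\begin{prop}\label{prop:none}
If $d=n\geq2$, then $\Psi_M$ is not bijective for any $M$.
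\end{prop}

\begin{proof}
Suppose that $\Psi_M$ is bijective, and let $N=M^{\g_-}$.

\smallskip
\noindent{\bf Claim 1}: One of the two parity components of $N$ is small.

Let $W=V^{\otimes n}$ and $W_-=V_\odd^{\otimes n}$. Define $\eta\in\End W$ on $V_\even^{\otimes n}$ by
\[
\eta(v_1\otimes\dots\otimes v_n)=\det(v_1,\dots,v_n)\sum_{\pi\in\Sg_n}\sgn(\pi)\,e_{\overline{\pi(1)}}\otimes\dots\otimes e_{\overline{\pi(n)}},
\]
and let it be zero on the other weight spaces. It has character $-2\tr$ and the lowest weight in $\End W$. Hence $\bY\sigma\otimes\eta\in\End(M\otimes W)$ is killed by $\ad\g_-$ and has character $-(n+1)\tr$. By Lemma \ref{lem:inv},
\[
\Gamma=(\ad\bX)(\bY\sigma\otimes\eta)
\]
is a $\g$-endomorphism of $M\otimes W$.

A tensor $u\otimes\phi\in U\otimes\End W$ kills $N\otimes W_-$ if either factor has negative weight. If both have weight zero, it acts there as $\pr_-(u)\otimes\phi$. Expanding $\Gamma$, we see that only the term with all factors of $\bX$ on the right contributes on $N\otimes W_-$. So $\Gamma$ acts there as $\rho\,(\sigma\otimes1)$, where
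\[
\rho=\sum_{|S|=r}\pm\pr_-(\bY X_S)\otimes\eta X_{S^c}\in U_0\otimes\End W_-
\]
and $S^c$ is the complementary set of basis vectors.

The product $X_{S_0^c}=X_{11}\cdots X_{nn}$ sends $e_{\bar1}\otimes\dots\otimes e_{\bar n}$ to $\pm e_1\otimes\dots\otimes e_n$. So $\eta X_{S_0^c}$ is nonzero on $W_-$, and $\rho\neq0$ by \eqref{eq:symb}.

By surjectivity, $\Gamma$ is also given by an element of $\E_{n,n}$, which has weight zero. It therefore acts on $N\otimes W_-$ through some $\rho'\in U_0\otimes\End W_-$. Now $\rho'-\rho$ kills $N_\even\otimes W_-$, and $\rho'+\rho$ kills $N_\odd\otimes W_-$. At least one of these two elements is nonzero. So $N_\even$ or $N_\odd$ has a nonzero annihilator in $U_0$, and is small.

\smallskip
\noindent{\bf Claim 2}: The $\g_0$-module $B_{r+1}M$ is small.

Write $N=N'\oplus N''$ for the two parity components, with $N''$ small. The space $BN=UN$ is a $\g$-submodule containing $\bY M$. Thus $\bY$ kills $M/BN$, and so $z_0$ kills $(M/BN)^{\g_+}$. By Lemma \ref{lem:delta}, $M/BN$ is small.

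Let
\[
\mathcal K=\{p\in B_1:\pr_-(Yp)=0\text{ for all }Y\in\g_-\}.
\]
This is a $U_0$-bimodule. Its elements are odd and preserve $N$, so $\mathcal KN'\subseteq N''$. As a right module, $\mathcal K$ is the kernel of a map from a free module of rank $r+n$ to one of rank $r$. So it has rank at least $n$.

The rank of a finitely generated $U_0$-module is preserved on passing to the associated graded module of a good filtration. Hence $\gr\mathcal K$ spans a subspace of codimension at most $r$ in $\g_+\otimes\operatorname{Frac}S(\g_0)$. It follows that $\Lambda^r\g_+\wedge\gr\mathcal K$ has full rank in $\Lambda^{r+1}\g_+\otimes S(\g_0)$. Therefore the bimodule $B_{r+1}/B_r\mathcal K$ is torsion as a right module.

This bimodule is finitely generated as a left module, and $U_0$ is an Ore domain. So one nonzero element of $U_0$ kills all the generators on the right, and the right annihilator of the bimodule is a nonzero two-sided ideal. Choose $0\neq z_1\in Z$ in it, so that $B_{r+1}z_1\subseteq B_r\mathcal K$.

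Put $M'=Bz_1N'$. The module $BN/M'$ is a quotient of $\Lambda(\g_+)\otimes(N/z_1N')$ and is small. Hence $M/M'$ is small. Moreover $B_{r+1}M'\subseteq B\mathcal KN'\subseteq BN''$ is small. Finally, $B_{r+1}M/B_{r+1}M'$ is a quotient of $\Lambda^{r+1}\g_+\otimes(M/M')$ and is small. This proves Claim 2.

\smallskip
\noindent{\bf Claim 3}: The module $M$ has an even endomorphism $\zeta$ that is not a scalar.

The quotient of $M$ by the vectors killed by $B_{r+1}$ embeds in $\Hom(\Lambda^{r+1}\g_+,B_{r+1}M)$, so it is small as well. Hence there is $0\neq z\in Z$ with $zB_{r+1}M=0$ and $B_{r+1}zM=0$.

The operator $zaz\in\End M$ is then killed by $\ad\g_+$ and has character $(n-1)\tr$. By Lemma \ref{lem:inv}, $\zeta=(\ad\bY)(zaz)$ is an even $\g$-endomorphism of $M$.

Elements of positive weight kill $M^{\g_+}$. So $\zeta$ acts on $M^{\g_+}$ as $\pm zaz\bY$. Since $\bY$ is a semi-invariant, $z\bY=\bY z'$ for some $0\neq z'\in Z$. Thus $\zeta$ acts on $M^{\g_+}$ as the nonconstant element $\pm zz_0z'$ of $Z$. But $\delta(M^{\g_+})=n$ by Theorem \ref{thm:A} and Lemma \ref{lem:delta}, so $Z$ acts faithfully on $M^{\g_+}$. This proves Claim 3.

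\smallskip
By surjectivity, $\zeta\otimes1$ is the image of an element of $\W(n,n)$. If $p\in\W(j,j)$ acts as $\zeta\otimes1$ and $j\geq2$, then by \eqref{eq:cons} so does
\[
(1_{j-1}\otimes\cp)(ps_{j-1}\otimes1)(1_{j-1}\otimes\cu)\in\W(j-1,j-1).
\]
Since $\W(1,1)=\C[y]$, we get $\zeta\otimes1=f(y)$ on $M\otimes V$ for some polynomial $f$.

Now $f(y_1)$ commutes with $s_1$ on $M\otimes V^{\otimes n}$, and hence in $\widehat P_n^-$ by injectivity. If $f$ had degree $m\geq1$, this would give $(y_1^m-y_2^m)s_1=0$ in $\gr\widehat P_n^-$, contrary to the basis theorem. So $f$ is constant and $\zeta$ is a scalar. This contradicts Claim 3.
\end{proof}

\end{document}
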